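# Logarithmic negativity and mutual information in smooth quenches: the accuracy of the quasi-particle formula and its breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the logarithmic negativity and the mutual information of two intervals in the harmonic chain with a time-dependent mass. The mass may be any function that reaches its asymptotic values exponentially fast, and the final theory may be critical. Let $L$ be the total extent of the intervals. We obtain two main results. (1) The quasi-particle formulas hold for all sizes, distances and times $t\ge0$, with an error $O(\log^2(L+t))$ for a massive final theory and $O(\log^3(L+t))$ for a massless one. (2) For separated intervals, the formula for the negativity breaks down at $t\sim L^2$. We determine the exact scaling function in this regime and show that the entanglement vanishes at a finite time of order $L^2$, with an explicit coefficient for weak quenches. In contrast, the mutual information grows as $\frac12\log t$ after every protocol that ends at the critical point.

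## 1 Introduction and summary

A subsystem of an isolated system relaxes by becoming entangled with its surroundings. Calabrese and Cardy [2] described this process in terms of entangled pairs, which are created by a quench and then move apart. Their picture was derived for the entropy of the XY chain, for one interval in [3] and for two in [4].

For two intervals, the picture also applies to the logarithmic negativity $\mathcal E$. Coser, Tonni and Calabrese [5] showed this in conformal field theory, and observed numerically that $\mathcal E$ suddenly dies in the harmonic chain. Alba and Calabrese [6] proposed a quantitative formula, according to which $\mathcal E$ is half the Rényi-$\frac12$ mutual information. This relation was proved at early times for quantum circuits [7]. The formula was derived in the hydrodynamic limit for free fermions [8], and for general quadratic systems, including bosons and dissipation, by Caceffo and Alba [9]; see the review [10]. These hydrodynamic derivations give the term of order $L$ as $L,t\to\infty$ at fixed $t/L$. To our knowledge, they give no bound on the remainder and do not reach later times.

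Fujita, Nishida, Nozaki and Sugimoto [1] computed $\mathcal E$ and the mutual information $I_{A,B}$ numerically for two smooth protocols, the end-critical protocol (ECP) and the cis-critical protocol (CCP). They found that $\mathcal E$ in the ECP follows relativistic particles, whereas $I_{A,B}$ also grows logarithmically at late time. They asked three questions:

- Why do slow modes seem to affect only $I_{A,B}$?
- Why does $\mathcal E$ have no plateau in the CCP?
- Do the two measures differ at very late time in the CCP?

Related effects of the zero mode were noticed in [11, 12, 13]. A general argument for the eventual death of entanglement was given in [14].

In this paper we treat these problems analytically. The leading terms in Theorem 1 are those of [6, 9], and the coefficient $\frac12$ in Theorem 2(a) was reported in [1, 12]. The new results are the uniform error bound, the proofs for general protocols, and the regime $t\sim L^2$.

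### Summary

**General protocols**

1. The quasi-particle formulas for $\mathcal E$ and $I_{A,B}$ have a polylogarithmic error, uniformly in the geometry and in time (Theorem 1).
2. Beyond a distance that does not depend on their sizes, the intervals are exactly separable for $t\ge C_*L^2$, provided that every mode is excited (Theorem 2).
3. At $t\sim L^2$, $\mathcal E$ converges to a scaling function built from the free Schrödinger propagator. For a weak quench, its death time is
$$t_*\simeq\max_{k_0}\frac{\omega_{k_0}}{4\pi}\Big[(l_a+l_b)^2+\frac{l_al_b}{n_{k_0}(n_{k_0}+1)}\Big],$$
where $k_0$ runs over the modes of zero velocity, with frequency $\omega_{k_0}$ and occupation $n_{k_0}$ (Theorem 3).

**ECP**

4. The slopes fitted in [1] have closed forms. The zero mode acts as classical noise, which raises $I_{A,B}$ but cannot create entanglement.

**CCP**

5. The plateau is absent because the final mass spreads the velocities. At very late time $\mathcal E$ vanishes identically for distant intervals, while $I_{A,B}$ approaches a constant with oscillations of order $t^{-1/2}$.

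### Organization

Section 2 defines the two measures. Section 3 describes the protocols and their mode functions. Section 4 states and proves the theorems and applies them to the ECP and the CCP. Section 5 discusses the results and their limitations.

## 2 Logarithmic negativity and mutual information

### 2.1 Definitions

Let $A,B\subset\mathbb Z$ be intervals of $l_a$ and $l_b$ sites, with $d\ge0$ sites between them. We write $V=A\cup B$ and $L=l_a+l_b+d$, and denote the rest of the chain by $R$. The measures are
$$I_{A,B}=S_A+S_B-S_V,\qquad \mathcal E=\log\|\rho_V^{T_B}\|_1 .$$

### 2.2 Setup and correlator method

The Hamiltonian is
$$H(t)=\frac12\sum_{x\in\mathbb Z}\big[p_x^2+(q_{x+1}-q_x)^2+m^2(t)q_x^2\big],$$
and the system is in its ground state at $t=-\infty$. A function $g(k)$, called a symbol, acts on $\ell^2(\mathbb Z)$ with matrix elements
$$\hat g(x-x')=\int_0^{2\pi}\frac{dk}{2\pi}\,g(k)e^{ik(x-x')}.$$
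We write $P_X$ for the projection on a set $X$, and $[g]_X$ for the restriction of $g$ to $X$.

Let $f_k(t)$ be the solution of $\ddot f+(4\sin^2\frac k2+m^2(t))f=0$ that behaves as $e^{-i\omega_{\rm in}t}/\sqrt{2\omega_{\rm in}}$ in the past. The covariance matrix is $\gamma_V=[\gamma_t]_V$, where
$$\gamma_t=2\begin{pmatrix}|f|^2&{\rm Re}\,f\dot{\bar f}\\ {\rm Re}\,f\dot{\bar f}&|\dot f|^2\end{pmatrix},\qquad \det\gamma_t=1 .$$

Let $\sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}$ on each site. The eigenvalues of $Y\sigma\gamma_V$ are $\pm\nu_j$ for $Y=P_A+P_B$, and $\pm\tilde\nu_j$ for $Y=P_A-P_B$. The standard formulas [1, 16] are
$$S_V=\sum_js(\nu_j),\qquad s(\nu)=\tfrac{\nu+1}2\log\tfrac{\nu+1}2-\tfrac{\nu-1}2\log\tfrac{\nu-1}2,$$
$$\mathcal E=\int_0^1\#\{j:\tilde\nu_j<\lambda\}\,\frac{d\lambda}\lambda .\tag{2.1}$$

Our basic object is the Hermitian matrix
$$M_\lambda=\gamma_V-\lambda Y\sigma,\qquad\lambda>0 .\tag{2.2}$$
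It is congruent to $1-\lambda\gamma_V^{-1/2}Y\sigma\gamma_V^{-1/2}$. Hence the number of its negative eigenvalues is the number of $\nu_j$, or of $\tilde\nu_j$, below $\lambda$.

## 3 Smooth quench

### 3.1 Mode functions

We assume that $m^2(t)$ is real, bounded and piecewise continuous. We also assume that it tends to $m_i^2>0$ in the past and to $m_f^2\ge0$ in the future, with corrections $O(e^{-\mu|t|})$ for some $\mu>0$. The sudden quench is included. Constants $C$ depend only on the protocol, unless stated otherwise.

For $k\in[0,2\pi]$ put
$$\omega=\sqrt{4\sin^2\tfrac k2+m_f^2},\qquad v=\frac{d\omega}{dk},\qquad u=e^{-2i\omega t}.$$
The Bogoliubov coefficients are defined by $f\simeq(\alpha e^{-i\omega t}+\beta e^{i\omega t})/\sqrt{2\omega}$ as $t\to\infty$. We write
$$|\alpha|=\cosh r,\qquad|\beta|=\sinh r,\qquad n=|\beta|^2,\qquad w=\omega\cosh2r,$$
and let $e^{i\vartheta}$ be the phase of $\alpha\bar\beta$.

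**Lemma 1.** *The following hold for $t\ge0$.*

*(a) With $Z={\rm diag}(1,-1)$,*
$$\gamma_t=T\Gamma T^\dagger,\qquad\sigma=TZT^\dagger,\qquad T=U\,{\rm diag}(1,e^{-i\vartheta}\bar u),\qquad\Gamma=\begin{pmatrix}\cosh2r&\sinh2r\\ \sinh2r&\cosh2r\end{pmatrix}.$$
*The functions $\sqrt\omega\,U$, $\sqrt\omega\,\alpha$ and $\sqrt\omega\,\beta$ are analytic and bounded in a fixed complex neighbourhood of $[0,2\pi]$, uniformly in $t$. Moreover,*
$$U=U_\infty+O(e^{-\mu t}/\sqrt\omega),\qquad U_\infty=\frac1{\sqrt{2\omega}}\begin{pmatrix}1&1\\-i\omega&i\omega\end{pmatrix}.$$

*(b) There are even functions $g_0,g_1$, analytic on the circle, such that*
$$f=g_0\cos\omega t+g_1\frac{\sin\omega t}\omega+O\big((1+t)e^{-\mu t}\big),$$
*and this expansion may be differentiated once in $t$. The function $w=|g_1|^2+\omega^2|g_0|^2$ is analytic and strictly positive on the circle.*

*(c) We have $\nu_*^{-1}\le\gamma_t\le\nu_*$, where $\nu_*=C$ for $m_f>0$ and $\nu_*=C(1+t)^2$ for $m_f=0$.*

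*Proof.* The outgoing solution is $e^{-i\omega t}h(\omega,t)/\sqrt{2\omega}$, where
$$h(\omega,t)=1-\int_t^\infty\frac{1-e^{-2i\omega(t'-t)}}{2i\omega}\,\big(m^2(t')-m_f^2\big)\,h(\omega,t')\,dt'.$$
For $|{\rm Im}\,\omega|\le\mu/4$ the fraction is bounded by $(t'-t)e^{\mu(t'-t)/2}$, so the Volterra iteration converges. Thus $h$ is analytic in this strip, including at $\omega=0$, and $h-1$ and $\dot h$ are $O(e^{-\mu t})$. The same argument in the past shows that $f_k(0)$ and $\dot f_k(0)$ are analytic functions of $\sin^2(k/2)$.

Let the columns of $U$ be $(h,\dot h-i\omega h)^T/\sqrt{2\omega}$ and its complex conjugate. Expanding $f$ in the outgoing solution and its conjugate gives the identities in (a). The coefficients $\alpha,\beta$ are Wronskians at $t=0$, which gives their analyticity.

For (b), take $g_0=(\alpha+\beta)/\sqrt{2\omega}$ and $g_1=-i\sqrt{\omega/2}\,(\alpha-\beta)$. Only $m_f=0$ needs an argument. In that case $\mathcal A(\omega)=\sqrt{2\omega}\,\alpha$ is analytic near $[-2,2]$. Since $\bar h(\omega)=h(-\omega)$, we have $\sqrt{2\omega}\,\beta=-\mathcal A(-\omega)$, and therefore
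$$f=\frac1{2\omega}\Big[\mathcal A(\omega)h(\omega,t)e^{-i\omega t}-(\omega\to-\omega)\Big].$$
The mean value theorem and Cauchy's estimate bound the error made by setting $h=1$, both in $f$ and in $\dot f$. The functions $g_0,g_1$ are even and analytic in $\omega$, so they are analytic on the circle. The Wronskian gives ${\rm Im}\,g_0\bar g_1=\frac12$, so $g_1$ never vanishes and $w>0$.

Finally, (c) follows from (b) and $\det\gamma_t=1$. ∎

### 3.2 End-critical protocol and cis-critical protocol

The ECP has $m^2(t)=[1-\tanh(t/\delta t)]/2\xi^2$. The known Bogoliubov coefficients [18] give
$$\tanh r=\frac{\sinh[\pi\delta t(\omega_{\rm in}-\omega)/2]}{\sinh[\pi\delta t(\omega_{\rm in}+\omega)/2]},\qquad\omega_{\rm in}=\sqrt{\omega^2+\xi^{-2}},$$
or equivalently
$$e^{2r}=\frac{\tanh(\pi\delta t\,\omega_{\rm in}/2)}{\tanh(\pi\delta t\,\omega/2)} .\tag{3.1}$$

The CCP has $m^2(t)=\xi^{-2}\tanh^2(t/\delta t)$. Its mode equation describes scattering on a ${\rm sech}^2$ barrier [19], and
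$$n=\frac{\cos^2\big(\frac\pi2\sqrt{1-4\delta t^2/\xi^2}\big)}{\sinh^2(\pi\delta t\,\omega)} .\tag{3.2}$$
In both protocols $n_k>0$ for every $k$.

## 4 Time evolution of logarithmic negativity and mutual information

### 4.1 The quasi-particle formula

The pairs of separation $\tau\ge0$ that are shared by $A$ and $B$ are counted by the trapezoid
$$\Xi(\tau)=\max\{0,\min(\tau-d,\;l_a,\;l_b,\;L-\tau)\}.$$
Define
$$\mathcal E_{\rm qp}=\int_0^\pi\frac{dk}{2\pi}\,2r_k\,\Xi(2v_kt),\qquad I_{\rm qp}=\int_0^\pi\frac{dk}{2\pi}\,2s(\cosh2r_k)\,\Xi(2v_kt).\tag{4.1}$$

**Theorem 1.** *Let $\Lambda=2+L+t$. For all $l_a,l_b\ge1$, $d\ge0$ and $t\ge0$,*
$$|\mathcal E-\mathcal E_{\rm qp}|+|I_{A,B}-I_{\rm qp}|\le\begin{cases}C\log^2\Lambda,&m_f>0,\\ C\log^3\Lambda,&m_f=0.\end{cases}$$

The idea is that the positions of the two partners and their momentum commute up to operators of very low numerical rank. This allows us to count the negative eigenvalues of $M_\lambda$ as for a classical symbol. The use of numerical rank follows work on prolate matrices [15].

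#### Negligible operators

We may assume that $\Lambda$ is large. Put $\ell=\log^2\Lambda$. We use three notions.

- An operator is *negligible*, written $\approx0$, if for every $p$ it is within $\Lambda^{-p}$ in norm of an operator of rank at most $C_p\ell$. This property survives finite sums, adjoints, and multiplication by operators of polynomially bounded norm.
- An operator $\mathsf H$ is *thin* if $\mathsf HP_W\approx0$ and $P_W\mathsf H\approx0$ for all sets $W$ of polynomial size in $\Lambda$.
- A symbol is *tame* if $[0,2\pi]$ can be cut into boundedly many arcs $J$, on each of which it extends analytically, with a polynomial bound, to the rhombus
$$\Diamond_J=\{k+iy:\ k\in J,\ |y|\le\eta\,{\rm dist}(k,\partial J)\}.$$
Here $\eta>0$ is small and fixed. Refining the arcs only shrinks the rhombi.

Let $H_a^+$ and $H_a^-$ project on $x\ge a$ and $x<a$.

**Lemma 2.** *Let $g$ vanish outside an arc $J$, and be analytic and polynomially bounded on the upper half of $\Diamond_J$. Then $H_a^+gH_a^-$ is thin. The same holds for the lower half and $H_a^-gH_a^+$.*

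*Proof.* Take $a=0$ and move the $k$ integral to the two upper sides of the rhombus:
$$H_0^+gH_0^-=\int\frac{dk}{2\pi}\,g(k)\,e^+_k(e_k^-)^T,\qquad e_k^+=(e^{ikx})_{x\ge0},\quad e_k^-=(e^{-ikx})_{x<0}.$$
We have $\|e_k^\pm\|\le C({\rm Im}\,k)^{-1/2}$ and $\|P_We_k^\pm\|\le|W|^{1/2}$. After multiplication by $P_W$, the parts of the contour within $\rho$ of the real endpoints contribute at most $C\sup|g|\,(|W|\rho)^{1/2}$. Choose $\rho$ to be a sufficiently large negative power of $\Lambda$.

Cut the rest of the contour into $O(\log\Lambda)$ segments, each lying in a disc $|k-k'|\le\frac14{\rm Im}\,k'$. On the disc of twice this radius, the vector $e_k^+$ is analytic and has norm at most $C\rho^{-1/2}$. Its Taylor polynomial of degree $N$ therefore has error at most $C\rho^{-1/2}2^{-N}$ on the segment. With $N=O(\log\Lambda)$, each segment contributes rank $N+1$ up to the required error. The lower half is treated in the same way. ∎

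Put $\tau(k)=2tv(k)$. Let $\mathcal D$ consist of all differences of endpoints of $A$ and $B$, together with $\pm2\lceil\Lambda\rceil$. Here a site $x$ is identified with $[x,x+1)$.

**Lemma 3.** *For small enough $\eta$, the interval $[0,2\pi]$ can be cut into boundedly many arcs $J$ such that ${\rm Re}(\tau-j)$ does not change sign on $\Diamond_J$, for every $j\in\mathcal D$.*

*Proof.* It suffices to treat $\psi=av-b$ uniformly for $a^2+b^2=1$. We use the standard expansion of a logarithmic derivative over nearby zeros.

For given $(a,b)$, choose a small rectangle around $[0,2\pi]$ on which $v$ is analytic and on whose boundary $\psi\ne0$. For all nearby $(a,b)$, the number of zeros $z_i$ in the rectangle is the same. Cauchy's formula then gives, near $[0,2\pi]$,
$$\frac{\psi'}\psi=\sum_i\frac1{k-z_i}+O(1).$$
By compactness, the neighbourhood, the number of zeros and the $O(1)$ term are uniform in $(a,b)$.

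Cut $[0,2\pi]$ at the points ${\rm Re}\,z_i$. In each rhombus $|k+iy-z_i|\ge{\rm dist}(k,\partial J)$, and so $|\log[\psi(k+iy)/\psi(k)]|\le C\eta<\pi/2$. A common refinement over $j\in\mathcal D$ proves the lemma. ∎

From now on, $J$ is such an arc or a subarc of one, and $u_J=1_Ju$. We have
$$\log|ue^{ijk}|(k+iy)=\int_0^y{\rm Re}(\tau-j)(k+iy')\,dy' .$$
Thus $|ue^{ijk}|\le1$ on the upper half of $\Diamond_J$ if $\tau\le j$ on $J$, and on the lower half if $\tau\ge j$. Lemma 2 gives, for $j\in\mathcal D$,
$$\tau\le j\ \Rightarrow\ H^+_{b+j}u_JH^-_b\text{ is thin},\qquad\tau\ge j\ \Rightarrow\ H^-_{b+j}u_JH_b^+\text{ is thin}.\tag{4.2}$$
On $J$, the function $\tau$ lies between two consecutive elements $j_1<j_2$ of $\mathcal D$. The same contour deformation gives
$$|\hat u_J(j)|\le\frac C{1+{\rm dist}(j,[j_1,j_2])}.\tag{4.3}$$

**Lemma 4.** *Let $Q_X=uP_X\bar u$. For $X,X'\in\{A,B,R\}$ and a tame scalar symbol $g$,*
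$$[P_X,g]\approx[Q_X,g]\approx[P_X,Q_{X'}]\approx0 .$$

*Proof.* Since $P_R=1-P_A-P_B$, we may take $X=[a,a')$ and $X'=[b_1,b_2)$ finite. Write $1-P_X=H^-_a+H^+_{a'}$. Lemma 2 shows that $[P_X,g]\approx0$, and conjugation by $u$ shows that $[Q_X,g]\approx0$.

It follows that $Q_{X'}\approx\sum_JG_J$, where $G_J=u_JP_{X'}u_J^\dagger$ is Hermitian. We show that $H_a^-G_JP_X\approx0$; the term with $H_{a'}^+$ is its mirror image. There are three cases.

If $\tau\ge a-b_1$, then $H_a^-u_JP_{X'}\approx0$ by (4.2).

If $\tau\le a-b_2$, then $P_Xu_JP_{X'}\approx0$ by (4.2).

Otherwise $a-b_2\le\tau\le a-b_1$. Inserting $P_{X'}=1-H^-_{b_1}-H^+_{b_2}$ gives
$$H_a^-G_JP_X=H_a^-1_JP_X-H_a^-u_J\,(P_Xu_JH_{b_1}^-)^\dagger-(H_a^-u_JH_{b_2}^+)\,u_J^\dagger P_X .$$
The first two terms are negligible by Lemma 2 and (4.2). In the last term the bracket is thin. By (4.3), $u_J^\dagger P_X$ is within any prescribed $\Lambda^{-p}$ of $P_Wu_J^\dagger P_X$ for a window $W$ of polynomial size. So this term is negligible too. ∎

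**Lemma 5.** *Suppose that $X,X'$ are not both $R$, and put*
$$F=P_Xu_JP_{X'},\qquad N(\tau)=|X\cap(X'+\tau)|,\qquad\mathcal V_{JXX'}=\int_J\frac{dk}{2\pi}N(\tau(k)).$$
*For every $p$, the operator $F$ is within $\Lambda^{-p}$ of an operator of rank at most $\mathcal V_{JXX'}+C_p\ell$.*

*Proof.* The operator $\Pi=FF^\dagger$ has finite rank and $0\le\Pi\le1$. Lemma 4 gives $\Pi\approx P_X1_JQ_{X'}$, and hence $\Pi^2\approx\Pi$. All but $C_p\ell$ eigenvalues of $\Pi$ are therefore within $\Lambda^{-2p}$ of $0$ or $1$. So at most ${\rm tr}\,\Pi+C_p\ell$ of them exceed $\Lambda^{-2p}$. It remains to compute
$${\rm tr}\,\Pi=\sum_j|\hat u_J(j)|^2N(j).$$

On $[j_1,j_2]$ we have $N(j)=a+bj$, with $|a|\le C\Lambda$ and $|b|\le C$. Put $\varepsilon=\Lambda^{-2}$ and $N_\varepsilon(j)=a+b\sin(\varepsilon j)/\varepsilon$. Both $N$ and $N_\varepsilon$ are Lipschitz and $O(\Lambda^2)$, and they differ by $O(1)$ on $[j_1,j_2]$. Thus
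$$|N-N_\varepsilon|\le C\min\{1+{\rm dist}(j,[j_1,j_2]),\ \Lambda^2\}.$$
By (4.3) and $\sum_j|\hat u_J(j)|^2\le1$, replacing $N$ by $N_\varepsilon$ costs $O(\log\Lambda)$. Parseval's identity gives $\sum_j|\hat u_J(j)|^2=|J|/2\pi$ and
$$\sum_j|\hat u_J(j)|^2\frac{\sin\varepsilon j}\varepsilon=\frac1\varepsilon\,{\rm Im}\int\frac{dk}{2\pi}\,u_J(k-\varepsilon)\overline{u_J(k)}=\int_J\frac{dk}{2\pi}\,\tau(k)+O(1).$$
Hence ${\rm tr}\,\Pi=\mathcal V_{JXX'}+O(\log\Lambda)$. ∎

#### Proof of Theorem 1

*Step 1: removing the singular momenta.* Let $0<\lambda\le\nu_*$, and let $\chi$ be the indicator of $[\Lambda^{-8},2\pi-\Lambda^{-8}]$. Write $Y=y_AP_A+y_BP_B$ and set $y_R=0$. In
$$M_\lambda=P_V\gamma_tP_V-\lambda\sum_Xy_XP_X\sigma P_X,$$
multiply the symbols $\gamma_t$ and $\sigma$ by $\chi$. By Lemma 1(c), this changes $M_\lambda$ by at most $CL\Lambda^{-8}\nu_*\le C\Lambda^{-5}$ in norm.

A function that is analytic near $[0,2\pi]$, and not identically zero, is a real polynomial times the exponential of an analytic function. Its modulus and phase are therefore tame. By Lemma 1(a), $\chi U$, $\chi\cosh r$, $\chi\sinh r$ and $e^{i\vartheta}$ are tame. (If $\beta\equiv0$, take $\vartheta=0$.) Below, $T$ and $\Gamma$ include the factor $\chi$.

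*Step 2: a signed sum of squares.* Lemma 4 gives $P_XT\approx T\,{\rm diag}(P_X,Q_X)$. Insert $1=\sum_{X,X'}P_XQ_{X'}$ and use Lemma 4 again. The modified $M_\lambda$ equals, up to a negligible operator,
$$T\sum_{X,X'}P_XQ_{X'}\,\chi\begin{pmatrix}y^2\cosh2r-\lambda y&|yy'|\sinh2r\\ |yy'|\sinh2r&y'^2\cosh2r+\lambda y'\end{pmatrix}T^\dagger,$$
where $y=y_X$ and $y'=y_{X'}$. Each of these $2\times2$ matrices is a sum $\sum_id_iz_iz_i^T$ of $y^2+y'^2$ terms:

| Sector | $d_i$ | $z_i^T$ |
|---|---|---|
| $y=y'\ne0$ | $1-\lambda y$ and $1+\lambda y$ | $(\cosh r,\sinh r)$ and $(\sinh r,\cosh r)$ |
| $y=-y'\ne0$ | $e^{\pm2r}-\lambda y$ | $(1,\pm1)/\sqrt2$ |
| $y\ne0,\ y'=0$ | $\cosh2r-\lambda y$ | $(1,0)$ |
| $y=0,\ y'\ne0$ | $\cosh2r+\lambda y'$ | $(0,1)$ |

The function $\cosh2r=w/\omega$ is meromorphic near $[0,2\pi]$, so it has finitely many intervals of monotonicity. We can therefore refine the arcs in the support of $\chi$ so that no $d_i$ changes sign on any of them. The number of arcs stays bounded uniformly in $\lambda$. With $F$ as in Lemma 5, the expression above becomes, up to a negligible operator,
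$$\sum_{J,X,X',i}(Tz_iF)\,(1_Jd_i)\,(Tz_iF)^\dagger .$$
Every term is positive or negative semidefinite.

*Step 3: counting eigenvalues.* Let $\mathcal V^-(\lambda)$ be the sum of $\mathcal V_{JXX'}$ over the terms with $d_i<0$, and $\mathcal V^+(\lambda)$ the sum over the other terms. Since $\sum_{X,X'}(y^2+y'^2)|X\cap(X'+\tau)|=2|V|$, we have $\mathcal V^++\mathcal V^-\le2|V|$.

Replace each $F$ by its approximation from Lemma 5, and restrict to $V$. This gives a decomposition into Hermitian matrices,
$$M_\lambda=M^+-M^-+M^0+M^1,$$
with
$$M^\pm\ge0,\qquad{\rm rank}\,M^\pm\le\mathcal V^\pm+C\ell,\qquad{\rm rank}\,M^0\le C\ell,\qquad\|M^1\|\le C\Lambda^{-5}.$$
By Lemma 1(c), $\pm M^1\le\epsilon\gamma_V$ with $\epsilon=C\Lambda^{-3}$. So $M_\lambda+\epsilon\gamma_V$ has at most $\mathcal V^-+C\ell$ negative eigenvalues, and $M_\lambda-\epsilon\gamma_V$ has at most $\mathcal V^++C\ell$ positive ones. By (2.2),
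$$\#\Big\{\nu_j<\frac\lambda{1+\epsilon}\Big\}-C\ell\ \le\ \mathcal V^-(\lambda)\ \le\ \#\Big\{\nu_j\le\frac\lambda{1-\epsilon}\Big\}+C\ell ,\tag{4.4}$$
and the same holds for the $\tilde\nu_j$ with $Y=P_A-P_B$.

*Step 4: integration over $\lambda$.* For $Y=P_A-P_B$ and $\lambda<1$, the only $d_i$ that can be negative is $e^{-2r}-\lambda$, in the sector $(X,X')=(A,B)$. Since $r$ is even and $v$ is odd,
$$\mathcal V^-(\lambda)=\int_0^\pi\frac{dk}{2\pi}\,1[e^{-2r}<\lambda]\;\Xi(2vt)+O(1).$$
For $Y=P_V$ and $\lambda>1$, the table gives
$$|V|-\mathcal V^-(\lambda)=\int_0^{2\pi}\frac{dk}{2\pi}\,1[\cosh2r\ge\lambda]\;|V\setminus(V+2vt)|+O(1).$$

Integrate (4.4) against $d\lambda/\lambda$ on $[\nu_*^{-1},1]$ in the first case, and against $ds(\lambda)$ on $[1,\nu_*]$ in the second. There are three errors.

- The terms $C\ell$ contribute $O(\ell\log\nu_*)$.
- The factors $1\pm\epsilon$ contribute $O(L\epsilon\log(1/\epsilon))=O(1)$.
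- Momenta with $e^{2r}>\nu_*$ are cut off. For $m_f>0$ there are none if $\nu_*$ is large enough. For $m_f=0$ we may take $\nu_*=C\Lambda^2$. Since $e^{2r}\le C/\omega$, these momenta contribute $O(L\Lambda^{-2}\log\Lambda)=O(1)$.

This proves the bound for $\mathcal E$. It also gives
$$S_V=\int_0^{2\pi}\frac{dk}{2\pi}\,s(\cosh2r)\,|V\setminus(V+2vt)|+O(\ell\log\nu_*).$$
The same argument applies to $A$ and $B$ separately, and combining the three entropies gives $I_{\rm qp}$. ∎

Replacing $s(\nu)$ by ${\rm arccosh}\,\nu$ in Step 4 gives the Rényi-$\frac12$ entropy. The relation $\mathcal E=\frac12I^{(1/2)}_{A,B}$ of [6] therefore holds at all times, with the error of Theorem 1.

### 4.2 Late time

The modes of zero velocity are $k_0\in\{0,\pi\}$ for $m_f>0$, and $k_0=\pi$ for $m_f=0$. At these points $|\omega''|=1/\omega$. For $t\gg L$, (4.1) becomes
$$\mathcal E_{\rm qp}\simeq\frac{l_al_b}{2\pi t}\sum_{k_0}\omega_{k_0}r_{k_0}.\tag{4.5}$$
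For comparable lengths, Theorem 1 establishes this tail for $L\ll t\ll L^2/\log^3L$, far beyond the hydrodynamic window. The tail never reaches zero, but the true negativity does.

**Theorem 2.**

*(a) If $m_f=0$ and $A,B$ are fixed, then $I_{A,B}=\frac12\log t+{\rm const}+o(1)$ as $t\to\infty$.*

*(b) If $n_k>0$ for all $k$, there are constants $d_*$ and $C_*$, depending only on the protocol, such that $\rho_V$ is separable whenever $d\ge d_*$ and $t\ge C_*L^2$.*

*(c) If $m_f>0$, $n_k>0$ for all $k$, and $A,B$ are fixed, then*
$$I_{A,B}=I_\infty+t^{-1/2}\sum_{k_0}c_{k_0}\cos(2\omega_{k_0}t+\phi_{k_0})+O(t^{-1})$$
*for some constants $I_\infty$, $c_{k_0}$ and $\phi_{k_0}$.*

Part (a) shows that the error in Theorem 1 cannot be $o(\log\Lambda)$ for $m_f=0$.

To describe the death of entanglement, let $L\to\infty$ with $l_a/L\to\hat l_a>0$, $l_b/L\to\hat l_b>0$ and $d\ge d_*$. The rescaled intervals are $\hat A=(-\frac12,-\frac12+\hat l_a)$ and $\hat B=(\frac12-\hat l_b,\frac12)$. On $L^2(\hat A\cup\hat B)$, let $Y=1_{\hat A}-1_{\hat B}$. For each $k_0$, with $\omega,r,n$ evaluated at $k_0$, define the compact operators
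$$K_\theta(x,y)=\sqrt{\frac\omega{4\pi\theta}}\;e^{i\omega(x-y)^2/4\theta},$$
$$\mathcal T_\lambda=\sinh2r\;(\cosh2r-\lambda Y)^{-1/2}\,K_\theta\,(\cosh2r+\lambda Y)^{-1/2},$$
and the number
$$q=(\hat l_a+\hat l_b)^2+\frac{\hat l_a\hat l_b}{n(n+1)} .$$

**Theorem 3.** *Assume that $n_k>0$ for all $k$.*

*(a) If $t/L^2\to\theta\in(0,\infty)$, then*
$$\mathcal E\ \longrightarrow\ \sum_{k_0}\int_0^1\frac{d\lambda}\lambda\,\#\{\text{singular values of }\mathcal T_\lambda\text{ larger than }1\}.$$
*The limit is positive if $\|\mathcal T_1\|>1$ for some $k_0$. If $\|\mathcal T_1\|<1$ for all $k_0$, then $\mathcal E=0$ exactly for large $L$.*

*(b) Let $t_*=\sup\{t:\mathcal E(t)>0\}$ and $\theta_0=\max_{k_0}\omega q/4\pi$. Then*
$$0<\liminf\frac{t_*}{L^2}\le\limsup\frac{t_*}{L^2}\le\theta_0 .$$
*If $q\ge5$ at a maximizing $k_0$, then also $\liminf t_*/L^2\ge(1-4/q^2)\,\theta_0$.*

For a weak quench $q\gg1$, so the two bounds agree up to a relative error $O(n^2)$.

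#### The late-time covariance matrix

In the next two lemmas, $t\ge\theta_1L^2$ for a fixed $\theta_1>0$, and the constants in the error terms may depend on $\theta_1$. Let $\mathbf 1$ be the vector of ones on $V$. For $m_f>0$ define
$$\bar\gamma_V={\rm diag}([w/\omega^2]_V,[w]_V).$$
For $m_f=0$ define
$$\bar\gamma_V=\begin{pmatrix}\kappa\mathbf 1\mathbf 1^T-G&\kappa'\mathbf 1\mathbf 1^T\\ \kappa'\mathbf 1\mathbf 1^T&[w]_V\end{pmatrix},\qquad G_{xx'}=\int_{-\pi}^\pi\frac{dk}{2\pi}\frac w{\omega^2}\big(1-\cos k(x-x')\big).\tag{4.6}$$

**Lemma 6.** *There are functions $\kappa(t)=w(0)\,t\,(1+o(1))$ and $\kappa'(t)=O(1)$, independent of $V$, such that*
$$(\gamma_V-\bar\gamma_V)_{xx'}=\sum_{k_0}e^{ik_0(x-x')}\sinh2r\;U_\infty\begin{pmatrix}0&e^{i\varphi}K_t(x,x')\\ e^{-i\varphi}\overline{K_t(x,x')}&0\end{pmatrix}U_\infty^\dagger+O(t^{-1}).$$
*Here $\varphi=-2\omega t+{\rm const}$, and for $k_0=\pi$ the kernel $K_t$ is replaced by its complex conjugate.*

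*Proof.* Put $j=x-x'$, so that $|j|\le C\sqrt t$. By Lemma 1, $\gamma_t$ equals ${\rm diag}(w/\omega^2,w)$ plus terms proportional to $u$ and $\bar u$, up to exponentially small errors.

Apply stationary phase to $jk-2t\omega$, uniformly in the small parameter $j/t$. The critical points are $k_0+O(j/t)$, and the critical values are
$$jk_0-2t\omega+\frac{j^2}{4t\omega''}+O(|j|^3/t^2).$$
This gives the stated terms with error $O(1/t)$, and proves the lemma for $m_f>0$.

For $m_f=0$, it remains to treat a neighbourhood of $k=0$, which we isolate with a smooth cutoff on the oscillating terms. By Lemma 1(b), up to exponentially small errors,
$$\gamma^{qq}=w\,\frac{1-\cos2\omega t}{\omega^2}+2|g_0|^2\cos2\omega t+2\,{\rm Re}(g_0\bar g_1)\frac{\sin2\omega t}\omega ,\qquad\gamma^{qp}=\tfrac12\partial_t\gamma^{qq},$$
$$\gamma^{pp}=w+(w-2\omega^2|g_0|^2)\cos2\omega t-2\,{\rm Re}(g_0\bar g_1)\,\omega\sin2\omega t .$$
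These expressions are even in $\omega$. We may thus use the smooth function $\omega=2\sin(k/2)$ on both sides of $k=0$, where it has no critical point. The oscillating part of $\gamma^{pp}$ then contributes $O(1/t)$ by integration by parts.

In the other entries, write $\cos jk=1-(1-\cos jk)$. The first term defines $\kappa$ and $\kappa'$, whose asymptotics follow from the Fejér and Dirichlet integrals. In the second term, the non-oscillating part gives $-G$. The $N$-th derivative of $(1-\cos jk)/\omega^2$ is $O(|j|^{N+2})$. Four integrations by parts therefore bound the oscillating part by $O(j^6/t^4)=O(1/t)$. ∎

**Lemma 7.** *Assume that $n_k>0$ for all $k$. There are $d_*$ and $c_0>0$ such that, for $d\ge d_*$ and large $t$,*
$$\bar\gamma_V\ge{\rm diag}(\Omega^{-1},\Omega)+c_0,$$
*where $\Omega=\Omega_A\oplus\Omega_B>0$.*

*Proof.* The function $w-\omega^2/w$ equals $\omega\sinh^22r/\cosh2r$. For $m_f=0$ its value at $k=0$ is $w(0)>0$. It therefore has a positive minimum, which we call $2\Delta$. The symbol $g=1/(w-\Delta)$ is bounded and satisfies $g\le w/\omega^2$. We claim that
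$$\bar\gamma_V\ge{\rm diag}([g]_V,[w]_V)-Ct^{-1/2}.\tag{4.7}$$

This is clear for $m_f>0$. For $m_f=0$, put the origin in $V$ and evaluate (4.6) on a real vector $(a,b)$. Write $\Sigma=\mathbf 1^Ta$ and $\tilde a(k)=\sum_xa_xe^{-ikx}$. The off-diagonal blocks contribute at least $-\frac\kappa2\Sigma^2-CL|b|^2/t$. Also
$$-a^TGa=\int\frac{dk}{2\pi}\frac w{\omega^2}\big(|\tilde a|^2-\Sigma^2\big).$$
Split this integral at $|k|=C_1/t$. If $C_1$ is large enough, the outer part is at least
$$a^T[g]_Va-\tfrac\kappa4\Sigma^2-CL|a|^2/t .$$
In the inner part we use
$$|\tilde a|^2-\Sigma^2\ge-2|\Sigma|\,|\Sigma-{\rm Re}\,\tilde a|\ge-k^2L^{5/2}|\Sigma|\,|a| .$$
So the inner part is at least $-\frac\kappa4\Sigma^2-CL^5|a|^2/t^3$. The term $\kappa\Sigma^2$ in (4.6) absorbs the three negative multiples of $\Sigma^2$, which proves (4.7).

Choose $d_*$ so that $\sum_{|j|>d_*}|\hat w(j)|\le\Delta/4$. Then the blocks of $[w]_V$ between $A$ and $B$ have norm at most $\Delta/4$, whatever the sizes of the intervals. Put $\Omega=([w]_A\oplus[w]_B)-\Delta/2$. Then $[w]_V\ge\Omega+\Delta/4$. The restriction of an inverse dominates the inverse of the restriction, so
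$$[g]_V\ge([w]_V-\Delta)^{-1}\ge(\Omega-\Delta/4)^{-1}\ge\Omega^{-1}+\frac\Delta{4\max w^2}.$$
Together with (4.7), this proves the lemma. ∎

#### Proof of Theorem 2

(a) Consider (4.6) for fixed $V$. The diagonal entry of $\gamma_V$ along $(\mathbf 1,0)$ grows linearly in $t$, and all other entries stay bounded. The block orthogonal to this vector converges to $(-G)|_{\mathbf 1^\perp}\oplus[w]_V$, which is positive definite.

Hence $\det\gamma_V/t$ has a positive limit, and $\gamma_V^{-1}\to{\rm diag}(\mathcal K,[w]_V^{-1})$, where $\mathcal K\ge0$ has a one-dimensional kernel. The numbers $\nu_j^{-2}$ converge to the eigenvalues of $\mathcal K[w]_V^{-1}$, so exactly one $\nu_j$ diverges. Since $\prod_j\nu_j^2=\det\gamma_V$, it is asymptotic to a constant times $\sqrt t$.

For large $\nu$ we have $s(\nu)=\log(e\nu/2)+o(1)$. Thus $S_V=\frac12\log t+{\rm const}+o(1)$. The same holds for $A$ and for $B$, which gives (a).

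(b) Lemma 6 gives $\|\gamma_V-\bar\gamma_V\|\le CL/\sqrt t$, which is less than $c_0$ for $t\ge C_*L^2$. By Lemma 7, $\gamma_V$ then dominates the covariance matrix of a pure product state of $A$ and $B$. The state is therefore a Gaussian mixture of displaced copies of that product state, and is separable [17].

(c) All symplectic eigenvalues of $\bar\gamma_A$, $\bar\gamma_B$ and $\bar\gamma_V$ are at least $\min_k\cosh2r_k>1$. The entropies are smooth functions of the covariance matrix near such points. Insert Lemma 6 and expand to first order. ∎

#### Proof of Theorem 3

(a) Let $Y=P_A-P_B$ and $0\le\lambda\le1$. Lemma 7 and the uncertainty relations for $A$ and $B$ give
$$\bar M_\lambda:=\bar\gamma_V-\lambda Y\sigma\ge c_0 .$$
So $\#\{\tilde\nu_j<\lambda\}$ is the number of eigenvalues below $-1$ of
$$\mathcal B_\lambda=\bar M_\lambda^{-1/2}(\gamma_V-\bar\gamma_V)\bar M_\lambda^{-1/2}.$$
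By Lemma 6, the Hilbert–Schmidt norm of $\mathcal B_\lambda$ is bounded, and hence so is this number.

For $\psi\in C_c^\infty(\hat A\cup\hat B;\mathbb C^2)$, define the wave packet
$$(\iota_{k_0}\psi)(x)=L^{-1/2}e^{ik_0x}\psi(x/L),$$
with the origin at the centre of the configuration. These maps preserve inner products in the limit, and their ranges for different $k_0$ become orthogonal.

We have $K_t(Lx,Ly)=K_{t/L^2}(x,y)/L$. After passing to a subsequence, the phases $e^{i\varphi}$ converge. Approximate the limiting kernel of Lemma 6 in $L^2$ by a finite sum of products of test functions. By Riemann sums, $\gamma_V-\bar\gamma_V$ is then approximated in norm, as closely as we wish, by a fixed finite sum of rank-one operators built from wave packets.

The Fourier transform of a wave packet, with any fixed number of its derivatives, is smaller than any power of $1/L$ for $|k-k_0|>L^{-1/2}$. In particular, for $m_f=0$, the terms $\kappa$, $\kappa'$ and the singularity at $k=0$ do not affect it. Therefore
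$$\bar M_\lambda\,\iota_{k_0}\psi=\iota_{k_0}(\mathsf m\psi)+o(1),\qquad\mathsf m=U_\infty(\cosh2r-\lambda YZ)U_\infty^\dagger .$$
The matrix $\mathsf m$ is positive and is constant on each interval. Since $\bar M_\lambda\ge c_0$, the same relation holds between the inverses.

The nonzero eigenvalues of the finite-rank approximation to $\mathcal B_\lambda$ are determined by the matrix elements of $\bar M_\lambda^{-1}$ between wave packets, and these converge. Improving the approximation and using the min–max principle, we find that the eigenvalues of $\mathcal B_\lambda$ converge to those of
$$\bigoplus_{k_0}\begin{pmatrix}0&\mathcal T_\lambda\\ \mathcal T_\lambda^\dagger&0\end{pmatrix}.$$
These are plus and minus the singular values of $\mathcal T_\lambda$. They depend neither on the phases nor on complex conjugation of $K_\theta$, so the subsequence plays no role.

The operator $K_\theta$ is a restriction of a unitary propagator, so $\|\mathcal T_0\|\le\tanh2r<1$. This has two consequences. First, for large $L$ there are no $\tilde\nu_j$ below some fixed $\lambda_0>0$. Second, by the analytic Fredholm theorem, $1$ is a singular value of $\mathcal T_\lambda$ for only finitely many $\lambda\in[0,1]$. Dominated convergence in (2.1) now gives the limit. The last two statements of (a) follow from the case $\lambda=1$ and continuity in $\lambda$.

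(b) The kernel of $\mathcal T_1$ is $\rho_1(x)K_\theta(x,y)\rho_2(y)$. Here $\rho_1^2=\coth r$ on $\hat A$, $\rho_1^2=\tanh r$ on $\hat B$, and $\rho_2=1/\rho_1$. A direct computation gives $\|\rho_1\|^2\|\rho_2\|^2=q$. The Hilbert–Schmidt norm therefore yields
$$\|\mathcal T_1\|^2\le\frac{\omega q}{4\pi\theta}\le\frac{\theta_0}\theta .$$
By Theorem 2(b), $t_*/L^2$ is bounded, and part (a) excludes any limit point above $\theta_0$.

After we remove the phases that depend on $x$ or $y$ alone, $K_\theta$ is a rescaled Fourier transform with kernel proportional to $e^{-i\omega xy/2\theta}$. As $\theta\to0$, the lengths of both rescaled intervals diverge, so $\|1_{\hat A}K_\theta1_{\hat B}\|\to1$. Since
$$\|\mathcal T_1\|\ge\coth r\,\|1_{\hat A}K_\theta1_{\hat B}\|,$$
we have $\|\mathcal T_1\|>1$ for small $\theta$. This proves $\liminf t_*/L^2>0$.

Finally, take a maximizing $k_0$ and $\theta=\zeta\theta_0$. Take the matrix element of the same kernel between $\rho_1$ and $\rho_2$, and use $|xy|\le\frac14$. For $q\zeta\ge1$ this gives
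$$\|\mathcal T_1\|^2\ge\frac1\zeta\cos^2\frac\pi{2q\zeta}\ge\frac1\zeta\Big(1-\frac{\pi^2}{4q^2\zeta^2}\Big).$$
For $\zeta=1-4/q^2$ and $q\ge5$ we have $\zeta>\pi/4$, so the right-hand side exceeds $1$. ∎

### 4.3 Quasi-particle interpretation in the ECP

For adjacent intervals and $2t\le\min(l_a,l_b)$, the formulas (4.1) are exactly linear in $t$. Their slopes are
$$a_{\mathcal E}=\frac1\pi\int_0^22r\,d\omega,\qquad a_I=\frac2\pi\int_0^2s(\cosh2r)\,d\omega .$$
For $\xi,\delta t\gg1$, the weight lies at $\omega\ll1$, where $v\simeq1$. We may then extend the integrals to infinity, and $\mathcal E_{\rm qp}\simeq\frac12a_{\mathcal E}\,\Xi(2t)$. This is the relativistic trapezoid observed in [1].

Insert the product formula for $\tanh$ into (3.1), and use
$$\int_0^\infty\log\frac{\omega^2+a^2}{\omega^2+b^2}\,d\omega=\pi(a-b).$$
For any ratio $\delta t/\xi$ this gives
$$a_{\mathcal E}=\frac1{2\xi}+\sum_{p=1}^\infty(-1)^p\left(\sqrt{\frac1{\xi^2}+\frac{p^2}{\delta t^2}}-\frac p{\delta t}\right).$$

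**Fast limit.** For $\delta t\ll\xi$,
$$\xi a_{\mathcal E}\simeq\frac12\Big(1-\frac{\delta t}\xi\log2\Big).$$
For $(\xi,\delta t)=(100,5)$ and $(200,5)$ this is $0.483$ and $0.491$. The fits in [1] are $0.482$ and $0.490$. For the mutual information, an integration by parts with $z=e^{-2r}$ gives
$$\xi a_I\to\frac1\pi\int_0^1\frac{\sqrt{1-z^2}}z\log\frac{1+z}{1-z}\,dz=\frac{\pi-2}2\simeq0.571 .$$
This is the sudden-quench value (compare [11]); the fit in [1] is $0.568$.

**Slow limit.** For $\delta t\gg\xi$, (3.1) becomes $\tanh r=e^{-\pi\delta t\,\omega}$. This is a Planck distribution at temperature $1/2\pi\delta t$, and it gives $a_{\mathcal E}=1/4\delta t$ and $a_I=1/3\delta t$.

**Slow modes.** Two different mechanisms act at late time.

The first is the zero mode. It produces the term $\kappa\mathbf 1\mathbf 1^T$ in (4.6), which describes a random displacement common to all $q_x$, with variance proportional to $t$. Both intervals share this classical variable, which adds $\frac12\log t$ to $I_{A,B}$. Such a displacement is a local operation with shared randomness, so it cannot create entanglement.

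The second is the lattice mode $k=\pi$, which does contribute to $\mathcal E$ through (4.5). By (3.1) its weight satisfies $2r_\pi\le\log\coth\pi\delta t$, which is far too small to be seen at the parameters of [1]. Together, these mechanisms answer the first question.

### 4.4 Quasi-particle interpretation in the CCP

**Fast limit.** Equation (3.2) gives $r\simeq\delta t/\xi^2\omega$ for $\omega\ll1/\delta t$. The excited modes include those with $k\sim1/\xi$, whose velocities $k/\sqrt{k^2+\xi^{-2}}$ are well below one.

In the window $l_a+d<2t<l_b+d$, where the ECP has its plateau, no pair has yet reached the falling side of $\Xi$. Hence
$$\frac{d\mathcal E_{\rm qp}}{dt}=\int_{d<2vt<d+l_a}\frac{dk}{2\pi}\,4r\,v>0$$
once the fastest pairs have arrived. Unlike in the ECP, this term survives the continuum limit. This answers the second question.

**Slow limit.** Here $n\simeq e^{-\pi\xi\delta t\,k^2}$. The typical velocity is $\sqrt{\xi/\delta t}\ll1$, which explains why propagation at the speed of light did not describe the data of [1].

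**Very late time.** Theorem 2 answers the third question. For $d\ge d_*$ the negativity vanishes identically after a finite time. The mutual information instead approaches a constant, with oscillations of order $t^{-1/2}$. The mode $k_0=0$ gives the period $\pi\xi$ observed in [1]. By Theorem 3, its contribution to the scaling function of $\mathcal E$ disappears at a time of order $L^2/\xi$, multiplied by the factor $q$.

## 5 Discussion and future directions

We have described the negativity of two intervals from the quench until its death. Up to $t\sim L^2$, it is given by counting pairs, with a polylogarithmic error. At $t\sim L^2$, only a finite number of modes remain entangled, and their wave packets spread over the intervals. Counting must then be replaced by the diffraction problem of Theorem 3. At later times distant intervals are separable, even when their mutual information grows without bound.

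Our results have two limitations. First, the constants depend on the protocol, so the asymptotic statements are made at fixed $\xi$ and $\delta t$. In particular, the Kibble–Zurek delay of the light cone found in [1] lies within the error of Theorem 1, and we have not proved it. Second, for $\delta t\gg1$ the final death time is set by the lattice mode $k=\pi$, which carries very little entanglement.

### Future directions

- We expect the true error in Theorem 1 to be $O(\log\Lambda)$ for $m_f>0$. Its coefficient should come from the momenta at which $2v_kt$ crosses a corner of $\Xi$.
- Bounds that are uniform in $\xi$ and $\delta t$ would give access to the Kibble–Zurek delay.
- Lemmas 2–5 do not use bosonic statistics, so they may give similar error bounds for free fermions and for the dissipative systems of [9].
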